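\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\mathrm{Lip}(1)}

\begin{document}

\title{A short proof of the Germain--Swan Wasserstein bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the bound of Germain and Swan on the
Wasserstein-1 distance between a discrete and a continuous law on the line,
with the same constants. We use only test functions whose Stein solutions
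vanish near $+\infty$, and for these the bound follows from a telescoping sum.
No discrete Stein operator and no a priori estimate on the Stein solution is
needed. As a consequence, six hypotheses of the original theorem can be removed.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This note concerns the Wasserstein distance
$W_1(X,Z)=\int_\R|F_X(t)-F_Z(t)|\,dt$ between a discrete random variable $X$
and a continuous random variable $Z$, with distribution functions $F_X$ and
$F_Z$. Stein's method offers several ways to estimate it, among them
\emph{zero-bias couplings} \cite{Gol,ML,CT}, \emph{exchangeable pairs}
\cite{CS,Dob} and the \emph{comparison of operators} \cite{GR13}. Developing the
last of these, Germain and Swan \cite[Theorem 1.1]{GS} obtained one general
bound which covers normal, exponential, gamma and beta approximation. Our
purpose is to give a simpler proof of it. The setting is theirs.

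\medskip
\noindent\textbf{Assumption.}
The variable $Z$ is integrable and has a density $q$. The set $\{q>0\}$ is an
interval with interior $(a,b)$, possibly unbounded, and $q$ is locally
absolutely continuous on $(a,b)$. The variable $X$ takes the values
$x_0<x_1<\cdots$, which lie in the closure of $(a,b)$, with probabilities
$p_i\in(0,1)$. The index set is $I=\{0,\dots,\ell\}$ or $I=\N$.
\medskip

For a function $u$ we write $u_i=u(x_i)$. The gaps on either side of $x_i$ have
lengths $\delta^+(x_i)=x_{i+1}-x_i$ and $\delta^-(x_i)=x_i-x_{i-1}$.

\begin{theorem}[The Germain--Swan bound]\label{thm:main}
Let $w:(a,b)\to(0,\infty)$ be twice differentiable and such that $s=(qw)'/q$ is
continuous. Define the weights $\pi_i=\pi(x_i)$ by
\begin{equation}\label{eq:pi}
\pi_iw_ip_i=\sum_{j=0}^i\big((x_j-x_i)s_j+w_j\big)p_j,\qquad i\in I.
\end{equation}
If $X$ is bounded, suppose that
\begin{equation}\label{eq:moments}
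\E[s(X)]=0\quad\text{and}\quad\E[Xs(X)+w(X)]=0.
\end{equation}
Then, with the Stein factors $C_q^0(w)$ and $C_q^1(w)$ of
Definition~\ref{def:factors},
\begin{equation}\label{eq:main}
\begin{aligned}
W_1(X,Z)&\le C_q^0(w)\,\E\big[|\pi(X)|\,\delta^+(X)+|1-\pi(X)|\,\delta^-(X)\big]\\
&\quad+C_q^1(w)\,\E\big[|\pi(X)|\,\delta^+(X)^2+|1-\pi(X)|\,\delta^-(X)^2\big].
\end{aligned}
\end{equation}
\end{theorem}

Equations \eqref{eq:pi} and \eqref{eq:moments} give $\pi_0=1$, and $\pi_\ell=0$
when $I$ is finite. The undefined lengths $\delta_0^-$ and $\delta_\ell^+$
therefore do not enter \eqref{eq:main}. If $X$ has an atom at $a$ or $b$, the
values of $w$ and $s$ there are understood as finite one-sided limits. Should
$w$ vanish there, \eqref{eq:pi} reads $0=0$, and we keep $\pi_0=1$ and
$\pi_\ell=0$, as in \cite{GS}.

Theorem 1.1 of \cite{GS} is inequality \eqref{eq:main}, with the same weights
and constants, under stronger hypotheses. It requires \eqref{eq:moments} for
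unbounded $X$ too, and it makes six further assumptions:
\begin{gather*}
\tau_q/w\text{ is bounded},\qquad s\text{ is strictly decreasing},\qquad s\in L^1(q),\\
\E[s(Z)]=0,\qquad w\in L^1(p),\qquad \pi w\in L^1(p),
\end{gather*}
where $\tau_q(x)=q(x)^{-1}\int_x^b(t-\E[Z])q(t)\,dt$ is the Stein kernel. The
first four remain useful for estimating the Stein factors of a given target, a
separate question treated in \cite{Dob,GS,RS}.

The proof in \cite{GS}, the only earlier one we know of, has four stages (we
use the numbering of the arXiv version). A discrete Stein operator is built
from a ``bespoke derivative'', and a Fubini argument is used to show that it
has mean zero on bounded functions (Proposition 2.2). Boundedness of the Stein
solution is imported from D\"obler \cite{Dob} (Proposition 2.3). The weights are
shown to solve a tridiagonal system which matches the discrete operator with
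the continuous one (Theorem 2.4 and Proposition 2.5). Finally, a Taylor
expansion bounds the difference between the two operators.

We keep the Taylor expansion, whose three terms dictate the definition of the
constants, and replace the other three stages by two observations. First,
$W_1$ can be computed from centred test functions that vanish near $+\infty$,
and the Stein solution of such a function vanishes there as well. Its growth,
and the tail of $X$, then play no role. Second, \eqref{eq:pi} makes the partial
sums of $\E[h(X)]$ telescope, up to two Taylor errors for each gap. The
resulting proof uses only elementary calculus.

The note is arranged as follows. Section~\ref{sec:notations} recalls the Stein
factors, Section~\ref{sec:test} constructs the test functions, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:more}
relates the argument to earlier work. Section~\ref{sec:app} gives a
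heavy-tailed example which the original hypotheses exclude.

\section{Stein's method, one gap at a time}

\subsection{Notations}\label{sec:notations}

Let $\Lip$ be the set of $1$-Lipschitz functions on $\R$. For $h\in\Lip$ put
\begin{equation}\label{eq:fh}
f_h(x)=\frac1{q(x)w(x)}\int_a^x\big(h(t)-\E[h(Z)]\big)q(t)\,dt,\qquad x\in(a,b).
\end{equation}
The function $qw$ is positive and has the continuous derivative $sq$. Hence
$f_h$ is $C^1$, and differentiating $qwf_h$ gives the Stein equation
\begin{equation}\label{eq:stein}
wf_h'+sf_h=h-\E[h(Z)]\quad\text{on }(a,b).
\end{equation}

\begin{definition}[Stein factors, as in \cite{GS}]\label{def:factors}
With norms taken over $(a,b)$ and suprema over $h\in\Lip$,
\[
C_q^0(w)=\frac12\Big(\sup_h\|(wf_h')'\|_\infty+\sup_h\|w'f_h'\|_\infty\Big),
\qquad
C_q^1(w)=\frac16\sup_h\|f_h'\|_\infty\|w''\|_\infty .
\]
\end{definition}

As usual, $\|u'\|_\infty$ is the Lipschitz constant of $u$, possibly infinite,
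and $0\cdot\infty=0$. We abbreviate the two factors to $C^0$ and $C^1$.

\subsection{The test functions}\label{sec:test}

Let $\mathcal H_0$ be the set of bounded $h\in\Lip$ such that $\E[h(Z)]=0$ and
$h(x)=0$ for all large $x$.

\begin{lemma}\label{lem:test}
We have $W_1(X,Z)\le\sup_{h\in\mathcal H_0}\E[h(X)]$.
\end{lemma}

\begin{proof}
Put $D=F_X-F_Z$ and fix $0<R\le N$. Let $\sigma$ equal $\operatorname{sign}D$ on
$[-R,R]$, a constant $c$ on $(N,N+2R]$, and $0$ elsewhere. Since
$\int_{-R}^RF_Z\le\int_N^{N+2R}F_Z$, we can choose $c\in[-1,1]$ so that
$\int\sigma F_Z=0$. Set $h(x)=\int_x^\infty\sigma$. Then
$\E[h(Z)]=\int\sigma F_Z=0$, so $h\in\mathcal H_0$, and
\[
\E[h(X)]=\int\sigma F_X=\int\sigma D\ \ge\ \int_{-R}^R|D|-2R\sup_{t\ge N}|D(t)|.
\]
Let $N\to\infty$, and then $R\to\infty$.
\end{proof}

\subsection{The bound and its proof}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
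Let $M$ be the right side of \eqref{eq:main}. We may assume that $C^0$ and $C^1$
are finite, since otherwise $M=\infty$. Fix $h\in\mathcal H_0$ and write $f=f_h$
and $g=wf'$, so that $h=g+sf$ by \eqref{eq:stein}. By Lemma~\ref{lem:test}, it
suffices to show that $\E[h(X)]\le M$.

\smallskip
\noindent\emph{One gap.} For $x,y\in(a,b)$,
\begin{align*}
g(x)-w(x)f'(y)&=\big[g(x)-g(y)\big]-w'(y)f'(y)(x-y)\\
&\quad-f'(y)\big[w(x)-w(y)-w'(y)(x-y)\big].
\end{align*}
Definition~\ref{def:factors} therefore gives
\begin{equation}\label{eq:taylor}
|g(x)-w(x)f'(y)|\le2C^0|x-y|+3C^1(x-y)^2 .
\end{equation}
Fixing $x$ shows that $f'$, and hence $f$, is bounded on bounded subsets of
$(a,b)$. As $g$ is Lipschitz, both $f$ and $g$ extend continuously to any atom
$x$ at $a$ or $b$, and \eqref{eq:taylor} and $h=g+sf$ remain true at that $x$.
The mean of $f'$ over $(x_i,x_{i+1})$ is $m_i=(f_{i+1}-f_i)/\delta_i^+$.
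Averaging \eqref{eq:taylor} over $y$ in this gap yields
\begin{equation}\label{eq:gap}
|g_k-w_km_i|\le C^0\delta_i^++C^1(\delta_i^+)^2,\qquad k\in\{i,i+1\}.
\end{equation}

\smallskip
\noindent\emph{Telescoping.} Put $S_i=\sum_{j\le i}s_jp_j$. Subtracting two
consecutive instances of \eqref{eq:pi} gives
\begin{equation}\label{eq:balance}
\delta_i^+S_i=\pi_iw_ip_i+(1-\pi_{i+1})w_{i+1}p_{i+1}.
\end{equation}
Let $B_i=\pi_ip_ig_i+S_if_i$, so that $B_0=p_0h_0$. Using $h=g+sf$ and then
\eqref{eq:balance}, we get
\begin{align*}
p_{i+1}h_{i+1}-(B_{i+1}-B_i)
&=\pi_ip_ig_i+(1-\pi_{i+1})p_{i+1}g_{i+1}-S_i(f_{i+1}-f_i)\\
&=\pi_ip_i\,(g_i-w_im_i)+(1-\pi_{i+1})p_{i+1}\,(g_{i+1}-w_{i+1}m_i).
\end{align*}
Sum over $0\le i<n$ and apply \eqref{eq:gap}. Since $\delta_i^+=\delta_{i+1}^-$,
the result is
\begin{equation}\label{eq:partial}
\sum_{i=0}^np_ih_i\le M+B_n,\qquad n\in I.
\end{equation}

\smallskip
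\noindent\emph{The last term.} If $I$ is finite, then $\pi_\ell=S_\ell=0$, so
$B_\ell=0$. If $x_n\to\infty$, then $B_n=0$ for large $n$, because
$f(x)=-(qw)(x)^{-1}\int_x^\infty hq$ vanishes for large $x$. Otherwise $(x_n)$ is
an infinite bounded sequence. Then $f(x_n)$ and $f'(x_n)$, $n\ge1$, are bounded,
while \eqref{eq:moments} gives
\[
S_n\to0\quad\text{and}\quad
\pi_nw_np_n=\sum_{j\le n}(x_js_j+w_j)p_j-x_nS_n\to0,
\]
so that $B_n\to0$. As $h$ is bounded, \eqref{eq:partial} yields $\E[h(X)]\le M$
in every case.
\end{proof}

\subsection{More about the argument}\label{sec:more}

\begin{remark}
The splitting behind \eqref{eq:taylor} is the one used in \cite{GS}, written
pointwise. Identity \eqref{eq:balance} is a rearrangement of a recurrence
recorded there after Proposition 2.5.

The idea of working gap by gap comes from zero biasing \cite{GR97}. Let $Z$ be
standard normal, let $w=1$, and let $X$ have mean $0$ and variance $1$. Then
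$S_i$ is the density on $(x_i,x_{i+1})$ of the zero-bias transform $X^*$ of $X$.
If $0\le\pi\le1$, identity \eqref{eq:balance} describes a coupling: move $X$ to
a uniform point of the gap on its right with probability $\pi(X)$, and of the
gap on its left otherwise. In this case \eqref{eq:main} is Goldstein's
inequality $W_1(X,Z)\le2\E|X-X^*|$ \cite[Theorem 1.1]{Gol} for that coupling.
A coupling of this kind was used for a particular law by McKeague and Levin
\cite{ML} and by Chen and Th\`anh \cite{CT}.
\end{remark}

\begin{remark}
Working with finite sums also avoids a difficulty when the gaps shrink to zero.
The Fubini estimate in the arXiv version of \cite[Proposition 2.2]{GS} omits
the factors $1/\delta_i^\pm$, and that proposition can then fail. For
$w=\pi=f=1$ and $p_i=\delta_i^+=2^{-i-1}$, the discrete Stein operator has mean
$1$ rather than $0$. The proof above shows that the main theorem is unaffected.
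\end{remark}

\section{An application}\label{sec:app}

We discretise a law of infinite variance by the recurrence that \cite{GS} use
to build converging sequences. Let $q(x)=2(1+x)^{-3}$ on $(0,\infty)$ and
$w(x)=x(1+x)$, so that $s(x)=1-x$.

\begin{proposition}
Let $0<\delta\le1$ and $x_i=i\delta$ for $i\in\N$. The relations
$w_{i+1}p_{i+1}=(w_i+\delta s_i)p_i$ determine a probability mass function $p$.
For $X\sim p$ we have $\E[w(X)]=\infty$, and yet
\[
W_1(X,Z)\le\tfrac52\,\delta+\tfrac13\,\delta^2 .
\]
\end{proposition}

\begin{proof}
The factors $w_i+\delta s_i=x_i^2+(1-\delta)x_i+\delta$ are positive, and
$w_ip_i$ decreases once $x_i>1$. Thus $p_i=O(i^{-2})$ and $p$ can be normalised.
For $i\ge2$ we have $w_{i+1}p_{i+1}\ge(1-1/i)w_ip_i$, so $w_ip_i\ge w_2p_2/(i-1)$
and $\E[w(X)]=\infty$. Since $w_0=0$, summing the relations gives
$w_{i+1}p_{i+1}=\delta S_i$. By \eqref{eq:balance}, $\pi_i=0$ for all $i\ge1$.
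Theorem~\ref{thm:main} now gives $W_1(X,Z)\le C^0\delta+C^1\delta^2$.

For $h\in\Lip$ put $U(x)=\int_0^xh'F_Z$ and $V(x)=\int_x^\infty h'(1-F_Z)$. As
$1-F_Z(x)=(1+x)^{-2}$, we have $|U|\le x^2/(1+x)$ and $|V|\le1/(1+x)$.
Integration by parts in \eqref{eq:fh} gives $qwf_h=-(1-F_Z)U-F_ZV$, whence
\[
f_h=-\frac{U}{2x}-\frac{(x+2)V}{2},\qquad f_h'=\frac{U}{2x^2}-\frac V2 .
\]
Therefore $|f_h|\le1$ and $|f_h'|\le1/(1+x)$. It follows that $|w'f_h'|\le2$ and,
by \eqref{eq:stein}, that $|(wf_h')'|=|h'+f_h-(1-x)f_h'|\le3$ almost everywhere.
Hence $C^0\le5/2$ and $C^1\le1/3$.
\end{proof}

\end{document}
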